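\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\dt}{\textbf}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]

\title{A short proof of Monico's theorem on finite congruence-simple semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
  We give a short proof of Monico's description of the finite,
  additively commutative, congruence-simple semirings. One congruence,
  one bi-ideal and the pigeonhole principle show that the addition is a
  group operation, is idempotent, or is constant. The constant case is
  then settled directly, without the Rees structure theory. The only
  result quoted is Wedderburn's description of finite simple rings.
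\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction to the problem}

Commutative congruence-simple semirings were studied by El Bashir, Hurt,
Jan\v{c}a\v{r}\'{\i}k and Kepka in \cite{ba01}. For finite semirings,
Monico \cite{mo04} removed the assumption that multiplication is
commutative, and reduced the classification to the additively idempotent
case. Our purpose is to give a simpler proof of his result, which appears
below in full as Theorem \ref{thmMain}.

\begin{defn}
  A \dt{semiring} consists of two semigroup operations $+$ and $\cdot$ on
  a nonempty set $S$, with $\cdot$ distributing over $+$ on both sides.
  It is \dt{additively commutative} if $x+y=y+x$ for all $x,y\in S$, and
  \dt{additively idempotent} if $x+x=x$ for all $x\in S$.
\end{defn}

Neither operation is assumed to have a neutral element. For an integer
$n\ge 1$, we write $nx$ for the sum of $n$ copies of $x$.

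\begin{defn}
  A \dt{congruence} on a semiring or semigroup $S$ is an equivalence
  relation compatible with its operations. If $\id_S$ and $S\times S$ are
  the only congruences, we call a semiring \dt{congruence-simple}, or
  \dt{c-simple}, and a semigroup \dt{congruence-free}.
\end{defn}

\begin{defn}
  A nonempty subset $\B$ of a semigroup $S$ is an \dt{ideal} if it
  contains $S\B$ and $\B S$. A \dt{bi-ideal} of a semiring is a subset
  that is an ideal of both the additive and the multiplicative semigroup.
\end{defn}

Collapsing $\B$ to a point gives the congruence $\id_S\cup(\B\times\B)$.
So a bi-ideal of a c-simple semiring, or an ideal of a congruence-free
semigroup, is either a single point or all of $S$.

We will quote one classical result, which combines the Wedderburn--Artin
theorem with Wedderburn's theorem on finite division rings
\cite[Chapters 2 and 3]{he68}. It is also needed in \cite{mo04}, and it
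amounts to the special case of Theorem \ref{thmMain} in which $S$ is a ring.

\begin{thm} \label{thmW}
  Let $R$ be a finite ring, not assumed to have an identity, such that
  $R^2\ne\{0\}$ and the only two-sided ring ideals of $R$ are $\{0\}$ and
  $R$. Then $R\cong\Mat_n(\F_q)$ for a finite field $\F_q$ and an integer
  $n\ge 1$.
\end{thm}

The proof in \cite{mo04} examines three congruences in turn, given by
additive cancellation, by doubling, and by mutual divisibility of multiples.
It then eliminates the remaining case by a downward induction on sums of
subsets, with a new bi-ideal at each stage. Finally, it quotes the
classification of finite congruence-free semigroups with an absorbing
element. Section \ref{secBasic} replaces everything before that quotation
by two paragraphs, and Section \ref{secInf} proves the quoted result.

The closest later work known to us is the following. Zumbr\"agel
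\cite[Proposition 3.1]{zu08} gave a short argument with one congruence, but
only for semirings with a zero. Without assuming finiteness, one can show
that a c-simple semiring is additively idempotent, is additively
cancellative, or has $x+x$ equal to an additively absorbing element for all
$x$; see \cite{ba01,ba07} and the account in \cite[Section 4]{zu09}, on which
we rely for this statement. To obtain Monico's theorem from this, one must
first prove that trichotomy and then analyze its third case separately.
Kepka, Korbel\'a\v{r} and Landsmann \cite[Proposition 3.1]{ke22} use the
bi-ideal $S+S$ together with the congruence $2x=2y$, but their argument
depends on the multiplication being idempotent.

The tools of Section \ref{secBasic} are therefore not new. The map sending
$x$ to its idempotent multiple is also standard; for a recent use in
semirings, see the proof of \cite[Proposition 8.1]{wa26}. The pigeonhole
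step is the familiar one by which a finite commutative nil semigroup is shown
to be nilpotent. The simplification comes from combining this map with
$S+S$. We then never have to construct an absorbing element, test for
cancellation, or treat the case $x+x=\infty$ on its own.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The basic result} \label{secBasic}

In this section we determine the possible types of addition.

\begin{thm} \label{thmAdd}
  If a finite, additively commutative semiring $S$ is c-simple, then at
  least one of the following is true.
  \begin{itemize}
    \item $S$ is additively idempotent.
    \item $\vert S+S\vert=1$.
    \item $(S,+)$ is a group.
  \end{itemize}
\end{thm}
\begin{proof}
  Choose $n\ge 2$ such that $nx+nx=nx$ for all $x\in S$. (For each $x$
  there are $k,d\ge 1$ with $kx=(k+d)x$; take a common multiple of all these
  $k$ and $d$.) Since $n(x+c)=nx+nc$, $n(cx)=c(nx)$ and $n(xc)=(nx)c$, the
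  relation
  \[
    x\sim y \hspace{0.5cm}\mbox{ if }\hspace{0.5cm} nx=ny
  \]
  is a congruence. It satisfies $x+x\sim x$, so if it is $\id_S$ then $S$ is
  additively idempotent. Otherwise there is a single element $e=e+e$ such
  that $nx=e$ for all $x\in S$.

  The set $S+S$ is a bi-ideal, so either $\vert S+S\vert=1$ or $S+S=S$. In
  the latter case, any $x\in S$ can be written as a sum with as many terms as
  we like. In a sum of $n\vert S\vert+1$ terms, some term $z$ occurs more than
  $n$ times, so $x=y+nz=y+e$ for some $y\in S$. Hence
  \[
    x+e=x \hspace{0.75cm}\mbox{ and }\hspace{0.75cm} x+(n-1)x=e
  \]
  for all $x\in S$, and $(S,+)$ is a group.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The constant case} \label{secInf}

When the addition is constant, only the multiplicative semigroup matters.
An element $\infty$ of a semigroup is \dt{absorbing} if
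$x\infty=\infty x=\infty$ for all $x$.

\begin{defn}
  Let $I$ and $\Lambda$ be finite nonempty sets, and let $P=(p_{\lambda j})$
  be a $\Lambda\times I$ matrix with entries in $\{0,1\}$. Denote by $M(P)$
  the semigroup $(I\times\Lambda)\cup\{\infty\}$ in which
  \[
    (i,\lambda)(j,\mu)=(i,\mu) \hspace{0.5cm}\mbox{ if } p_{\lambda j}=1,
  \]
  and all other products are $\infty$. Call $P$ \dt{reduced} if its rows are
  nonzero and pairwise distinct, and the same holds for its columns.
\end{defn}

The next theorem is classical; see Tamura \cite{ta56} and Howie
\cite[Theorem 3.7.1]{ho95}. A reader who prefers to quote it, as is done in
\cite{mo04}, may go straight to Section \ref{secMain}. The usual proof rests
on the Rees theorem and the description of congruences on Rees matrix
semigroups. We instead use the map $\varphi$ below, which is that of Kostin
and Novikov \cite{ko13}, who attribute the underlying relations to Gluskin.
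They assume property (\ref{eqCat}), known as categoricity at zero. Here it
is derived from the absence of ideals.

\begin{thm} \label{thmSgp}
  Let $S$ be a finite congruence-free semigroup with an absorbing element
  $\infty$ and with $\vert S\vert>2$. Then $S\cong M(P)$ for a reduced
  matrix $P$.
\end{thm}
\begin{proof}
  For $x\in S$, put
  \[
    L(x)=\{a\in S \,\vert\, ax\ne\infty\}, \hspace{0.75cm}
    R(x)=\{b\in S \,\vert\, xb\ne\infty\}.
  \]
  Let $J$ be the set of those $x\in S$ such that, for all $a,b\in S$,
  \begin{equation} \label{eqCat}
    ax\ne\infty \mbox{ and } xb\ne\infty
    \hspace{0.4cm}\Rightarrow\hspace{0.4cm} axb\ne\infty.
  \end{equation}
  If $x\in J$ and $t\in S$, then applying (\ref{eqCat}) to $at,x,b$ and to
  $a,x,tb$ shows that $tx,xt\in J$. So $J$ is an ideal, containing $\infty$.
  It also contains any $x\ne\infty$ for which $\vert L(x)\vert$ is least,
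  because for $xb\ne\infty$ the inclusion $L(xb)\subseteq L(x)$ must then be
  an equality. Thus $J=S$, which gives
  \begin{equation} \label{eqLR}
    L(xy)=L(x) \mbox{ and } R(xy)=R(y)
    \hspace{0.5cm}\mbox{ whenever } xy\ne\infty.
  \end{equation}

  Let $I=\{L(x)\,\vert\, x\ne\infty\}$ and
  $\Lambda=\{R(x)\,\vert\, x\ne\infty\}$. For $\lambda=R(x)\in\Lambda$ and
  $j=L(y)\in I$, set $p_{\lambda j}=1$ if $xy\ne\infty$, and
  $p_{\lambda j}=0$ otherwise. This is well defined, since
  \[
    xy\ne\infty \;\Leftrightarrow\; y\in\lambda \;\Leftrightarrow\; x\in j.
  \]
  These equivalences also show that row $\lambda$ determines the set
  $\lambda$, and column $j$ the set $j$. So the rows of $P$ are distinct,
  and so are its columns. By (\ref{eqLR}), the map
  \[
    \varphi:S\to M(P), \hspace{0.6cm} \varphi(\infty)=\infty, \hspace{0.6cm}
    \varphi(x)=(L(x),R(x)) \mbox{ for } x\ne\infty,
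  \]
  is a homomorphism. It is not constant, so it is injective.

  Some product $uv$ differs from $\infty$, since otherwise every $L(x)$ and
  $R(x)$ would be empty and injectivity would give $\vert S\vert\le 2$. Let
  $x,y\ne\infty$. Each of them generates $S$ as an ideal, so $u=axb$ and
  $v=cyd$, where any of the factors $a,b,c,d$ may be absent. With $s=bc$
  (possibly absent), we get $xsy\ne\infty$. By (\ref{eqLR}),
  $\varphi(xsy)=(L(x),R(y))$, so $\varphi$ is surjective. Moreover
  $sy\in R(x)$ and $xs\in L(y)$, so $P$ has no zero row or column.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem} \label{secMain}

\begin{thm}[Monico] \label{thmMain}
  Every finite, additively commutative, congruence-simple semiring $S$
  satisfies at least one of the following.
  \begin{enumerate}
    \item $\vert S\vert\le 2$.
    \item $S\cong\Mat_n(\F_q)$ for a finite field $\F_q$ and an integer
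      $n\ge 1$.
    \item $S$ is a ring of prime order with $S^2=\{0\}$.
    \item $S$ is additively idempotent.
    \item $(S,\cdot)\cong M(P)$ for a reduced matrix $P$, and
      $S+S=\{\infty\}$, where $\infty$ is the absorbing element of
      $(S,\cdot)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Assume that neither 1 nor 4 holds. Theorem \ref{thmAdd} leaves two cases.

  \noindent
  {\em Case I:} $(S,+)$ is a group.

  Then $S$ is a ring. Each two-sided ring ideal defines a congruence, and so
  is $\{0\}$ or $S$. If $S^2\ne\{0\}$, Theorem \ref{thmW} gives 2. If
  $S^2=\{0\}$, every additive subgroup is a ring ideal, so $\vert S\vert$ is
  prime and 3 holds.

  \noindent
  {\em Case II:} $S+S$ has a single element $\infty$.

  Then $x\infty=x(\infty+\infty)=x\infty+x\infty=\infty$ for all $x\in S$,
  and likewise $\infty x=\infty$. Every equivalence relation is compatible
  with a constant addition, so $(S,\cdot)$ is congruence-free. Theorem
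  \ref{thmSgp} gives 5.
\end{proof}

It is noted in \cite{mo04} that, conversely, every reduced $P$ yields a
c-simple semiring as in 5. This is not needed above, but it too can be checked
directly. With constant addition $\infty$, both sides of each distributive
law on $M(P)$ equal $\infty$. Let $\sim$ be a congruence other than the
identity. If $(i,\lambda)\sim(j,\mu)$ with $i\ne j$, choose $\nu$ with
$p_{\nu i}\ne p_{\nu j}$ and multiply on the left by $(i,\nu)$; exactly one
of the two products is $\infty$. The case $\lambda\ne\mu$ is symmetric. So in
any event some $(i,\lambda)$ is congruent to $\infty$. Choosing $\nu$ and $k$
with $p_{\nu i}=p_{\lambda k}=1$, we find that
$(j,\mu)=(j,\nu)(i,\lambda)(k,\mu)\sim\infty$ for all $j$ and $\mu$.

Finally, the proof of Theorem \ref{thmAdd} makes no use of the associativity
of multiplication, so that theorem also holds for non-associative semirings.
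Like \cite{mo04}, this paper does not describe the semirings in case 4; for
those, see \cite{zu08,ke12}.

\end{document}
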